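# A variational proof of the entropy theorem for noncommutative Poisson boundaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhou proved that the Poisson boundary of a tracial von Neumann algebra embeds with expectation in an Ocneanu ultraproduct of Abel means, that its Furstenberg entropy equals the asymptotic entropy, and that no smaller boundary has this entropy. We give a short proof of the full theorem. It rests on a variational formula for Furstenberg entropy and the Kadison–Schwarz inequality. It uses neither the modular theory of ultraproducts nor the entropy bound and rigidity theorem of Das and Peterson.

## 1. Introduction

### Setting

Let $(M,\tau)$ be a tracial von Neumann algebra with separable predual. Put $\mathcal A=B(L^2(M))$ and $J\hat x=\widehat{x^*}$. A *normal regular strongly generating hyperstate* is a state on $\mathcal A$ of the form
$$\varphi(T)=\sum_k\langle T\hat y_k,\hat y_k\rangle,\qquad y_k\in M,\quad \sum_k y_ky_k^*=\sum_k y_k^*y_k=1,$$
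where the unital algebra generated by the $y_k$ is weakly dense in $M$. (In [DP, Z1], $y_k$ is written $z_k^*$.) Its Markov operator is the normal unital completely positive (ucp) map
$$P(T)=\sum_k (Jy_kJ)\,T\,(Jy_k^*J),$$
and its convolution powers are $\varphi^{*m}=\langle P^m(\cdot)\hat1,\hat1\rangle$ for $m\ge0$.

The *Poisson boundary* [Iz, DP] is a von Neumann algebra $\mathcal B\supset M$ with a normal complete order isomorphism
$$\Pi:\mathcal B\to\{T\in\mathcal A: P(T)=T\},\qquad \Pi|_M=\mathrm{id}.$$
It carries the state $\zeta=\varphi\circ\Pi=\langle\Pi(\cdot)\hat1,\hat1\rangle$.

Write $H$ for the von Neumann entropy of a normal state on $\mathcal A$. If $H(\varphi)<\infty$, the *asymptotic entropy* is the finite limit $h(\varphi)=\lim_m H(\varphi^{*m})/m$; see [DP, §5].

Let $C\supset M$ be a von Neumann algebra with a faithful normal state $\psi$ extending $\tau$. Let $\xi$ be its GNS vector and $\Delta$ its modular operator. The *Furstenberg entropy* is
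$$h_\varphi(C,\psi)=-\sum_k\int\log\lambda\,d\mu_k(\lambda),$$
where $\mu_k$ is the spectral measure of $\Delta$ at $y_k\xi$. This is the quantity $-\varphi(e\log\Delta\,e)$ of [DP, Z1], where $e$ is the projection onto $L^2(M)$.

For $\frac12\le a<1$, define the Abel means
$$R_a=(1-a)\sum_{m\ge0}a^mP^m,\qquad \psi_a=\langle R_a(\cdot)\hat1,\hat1\rangle=(1-a)\sum_{m\ge0}a^m\varphi^{*m}.$$
Fix $a_n\uparrow1$ in $[\frac12,1)$ and a free ultrafilter $\omega$ on $\mathbb N$. Put $\varphi_n=\psi_{a_n}$. On $\mathcal C=\ell^\infty(\mathbb N,\mathcal A)$ consider the state $\Psi(x)=\lim_\omega\varphi_n(x_n)$, and let
$$\mathcal I=\{x\in\mathcal C:\Psi(x^*x+xx^*)=0\},\qquad \mathcal N=\{x\in\mathcal C: x\mathcal I+\mathcal Ix\subset\mathcal I\}.$$
The states $\varphi_n$ are faithful (see §2). The *Ocneanu ultraproduct* $\mathcal A^\omega=\mathcal N/\mathcal I$ is a von Neumann algebra, on which $\Psi$ induces a faithful normal state $\varphi^\omega$ [Oc, AH].

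**Theorem A** (Zhou [Z1]). *Suppose $H(\varphi)<\infty$. Then $(\mathcal B,\zeta)$ embeds in $(\mathcal A^\omega,\varphi^\omega)$ as a von Neumann subalgebra with a normal state-preserving conditional expectation, with $M$ going to the constant sequences. Moreover:*

*(i) $h_\varphi(\mathcal B,\zeta)=h_\varphi(\mathcal A^\omega,\varphi^\omega)=\lim_\omega h_\varphi(\mathcal A,\varphi_n)=h(\varphi)$.*

*(ii) A von Neumann algebra $M\subset\mathcal B_0\subset\mathcal B$ satisfies $h_\varphi(\mathcal B_0,\zeta|_{\mathcal B_0})=h_\varphi(\mathcal B,\zeta)$ if and only if $\mathcal B_0=\mathcal B$.*

*(iii) $\mathcal B=M$ if and only if $h(\varphi)=0$.*

### Previous work

For groups, the entropy theorems are due to Kaimanovich and Vershik [KV], and the ultralimit of Abel means to Sayag and Shalom [SS]. Das and Peterson [DP] introduced the setting above. They proved that $h_\varphi(C,\psi)\le h(\varphi)$ for stationary $\psi$, and the "if" part of (iii).

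The only proof of Theorem A known to me is Zhou's. It uses:

1. the realization of $\mathcal A^\omega$ as a corner of the Groh–Raynaud ultraproduct [AH, Proposition 3.15];
2. the Ando–Haagerup description of the modular operator of an ultraproduct [AH, Theorem 4.1 and its proof];
3. an operator bound on modular resolvents and an equicontinuity argument, to exchange an ultralimit with an integral;
4. the Das–Peterson entropy bound just mentioned;
5. their rigidity theorem [DP, Theorem 4.1], a consequence of double ergodicity.

Later, Zhou [Z2] proved that the entropy of stationary states is monotone under state-preserving $M$-bimodular ucp maps. His treatment of the equality case there uses [Z1].

### What is new

The contribution is the proof, which needs none of items 1–5. We express entropy through a supremum that makes sense on any C\*-algebra, including $\mathcal C$. One explicit ucp map $E:\mathcal C\to\mathcal B$ then gives the embedding, the expectation and the convergence of the entropies. A truncation inequality takes the place of ultraproduct modular theory. The proof also sharpens the ultralimit in (i) to a monotone limit:
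$$h_\varphi(\mathcal A,\psi_a)\downarrow h(\varphi)\qquad(a\uparrow1).$$

Several ideas have earlier sources. Lemma 1 is modelled on Kosaki's formula for relative entropy [Ko], and the resolvent integral for the logarithm is also used in [DP, Z1]. The multiplicative domain argument in §3 is of Choi–Effros type [CE]. Section 4 makes a one-sided estimate of [Z1] two-sided. Lemma 2 is a variational form of Tomita's resolvent lemma [BR, Lemma 2.5.12]. Section 6 shortens Zhou's argument with the Radon–Nikodym factor.

Apart from the facts above that make the statement meaningful, we quote only standard results:

- **Kadison–Schwarz and multiplicative domains** [Ch]. A ucp map satisfies $\Phi(x)^*\Phi(x)\le\Phi(x^*x)$. If equality holds for $v$ and for $v^*$, then $\Phi(xv)=\Phi(x)\Phi(v)$ and $\Phi(vx)=\Phi(v)\Phi(x)$ for all $x$.
- **Klein's inequality and operator monotonicity of $\log$** [OP]. The former says that $-\mathrm{Tr}(D'\log D')\le-\mathrm{Tr}(D'\log D)$ for density operators $D,D'$.
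- **The theorems of Tomita and Takesaki** [Ta, VI.1.19, IX.4.2]. The maps $\sigma_s=\mathrm{Ad}\,\Delta^{is}$ are automorphisms of $C$. Every $\sigma$-invariant von Neumann subalgebra is the range of a $\psi$-preserving conditional expectation.

## 2. A variational formula

Since $Jy_k^*J\hat x=\widehat{xy_k}$, we have $\varphi^{*m}(T)=\sum_w\langle T\hat w,\hat w\rangle$, summed over the words $w=y_{k_1}\cdots y_{k_m}$. The vectors $\hat w$, for words of all lengths, are total in $L^2(M)$. Hence $\psi_a$ is faithful, and so is $\zeta=\psi_a\circ\Pi$. The same expansion gives
$$\varphi^{*(m+1)}(T)=\sum_k\varphi^{*m}(y_k^*Ty_k).\tag{1}$$

Call $(C,\psi)$ an *extension* if $C$ is a C\*-algebra containing $M$ unitally and $\psi$ is a state extending $\tau$. Call it a *W\*-extension* if $C$ is a von Neumann algebra and $\psi$ is faithful and normal. A *morphism* of extensions is a state-preserving ucp map that is the identity on $M$. Morphisms are $M$-bimodular by the multiplicative domain theorem. For example, $\Pi:(\mathcal B,\zeta)\to(\mathcal A,\psi_a)$ is a morphism.

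For an extension $(C,\psi)$, an index $k$ and $t>0$, put
$$q_\psi(x)=2\,\mathrm{Re}\,\psi(y_k^*x)-t\,\psi(x^*x)-\psi(xx^*),\qquad r_\psi(k,t)=\sup_{x\in C}q_\psi(x).$$
We suppress $k$ and $t$ in the notation $q_\psi$.

**Lemma 1.**

*(a) If there is a morphism $(C,\psi)\to(C',\psi')$, then $r_\psi\le r_{\psi'}$.*

*(b) In a W\*-extension, $r_\psi(k,t)=\langle(\Delta+t)^{-1}y_k\xi,y_k\xi\rangle$. Every maximizing sequence $(x_j)$ for $q_\psi$ satisfies $x_j\xi\to(\Delta+t)^{-1}y_k\xi$.*

*(c) In a W\*-extension,*
$$h_\varphi(C,\psi)=\sum_k\int_0^\infty\Big(r_\psi(k,t)-\frac{\|y_k\|_2^2}{1+t}\Big)\,dt,\tag{2}$$
*and the integrands are continuous and nonnegative.*

*Proof.* (a) For a morphism $\Phi$, bimodularity and Kadison–Schwarz give $q_{\psi'}(\Phi(x))\ge q_\psi(x)$.

(b) Put $\eta=(\Delta+t)^{-1}y_k\xi$. Since $\psi(xx^*)=\|\Delta^{1/2}x\xi\|^2$, completing the square gives
$$q_\psi(x)=\langle\eta,y_k\xi\rangle-\|(\Delta+t)^{1/2}(x\xi-\eta)\|^2.$$
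Both claims follow, because $C\xi$ is a core for $\Delta^{1/2}$.

(c) Integrate the identity
$$-\log\lambda=\int_0^\infty\Big(\frac1{\lambda+t}-\frac1{1+t}\Big)\,dt$$
against $\mu_k$. The mass and the first moment of $\mu_k$ both equal $\|y_k\|_2^2$. Thus the negative part of the integrand has finite double integral $\int\log^+\lambda\,d\mu_k$, and we may exchange the integrals. Now (b) gives (2) and the continuity. Nonnegativity follows from $q_\psi\big(y_k/(1+t)\big)=\|y_k\|_2^2/(1+t)$. ∎

## 3. The embedding

Define
$$\iota:\mathcal B\to\mathcal C,\quad \iota(b)=(\Pi(b))_n,\qquad\qquad E:\mathcal C\to\mathcal B,\quad E(x)=\Pi^{-1}\Big(\lim_\omega R_{a_n}(x_n)\Big).$$
The limit is ultraweak. It is fixed by $P$, because $P$ is normal and $PR_a-R_a=\frac{1-a}{a}(R_a-\mathrm{id})$ tends to $0$ in norm. By construction, $\iota$ and $E$ are morphisms between $(\mathcal B,\zeta)$ and $(\mathcal C,\Psi)$, and $E\iota=\mathrm{id}$.

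Let $b\in\mathcal B$ and $v=\iota(b)$. Kadison–Schwarz, applied to $E$ and then to $\iota$, gives
$$b^*b\le E(v^*v)\le E(\iota(b^*b))=b^*b.\tag{3}$$
The same holds for $b^*$, so $v$ lies in the multiplicative domain of $E$.

If $x\in\mathcal I$, then $E(x^*x)=0$, because $\zeta\circ E=\Psi$ and $\zeta$ is faithful. Hence $E(x)=0$, and
$$\Psi(v^*x^*xv)=\zeta\big(b^*E(x^*x)b\big)=0,\qquad \Psi(xvv^*x^*)\le\|v\|^2\,\Psi(xx^*)=0.$$
So $\mathcal I\,\iota(\mathcal B)\subset\mathcal I$, and taking adjoints shows that $\iota(\mathcal B)\subset\mathcal N$. Therefore $\iota$ and $E$ induce state-preserving ucp maps
$$\bar\iota:\mathcal B\to\mathcal A^\omega,\qquad \bar E:\mathcal A^\omega\to\mathcal B,\qquad \bar E\bar\iota=\mathrm{id}.$$

By (3), the faithful state $\varphi^\omega$ vanishes on the positive element $\bar\iota(b^*b)-\bar\iota(b)^*\bar\iota(b)$. This element is therefore zero, and $\bar\iota$ is a \*-homomorphism.

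Both maps are normal. Indeed, if a positive map $\Phi$ preserves faithful normal states and $x_i\uparrow x$, then $\Phi(x)-\sup_i\Phi(x_i)$ is positive and has state zero.

Thus $\bar\iota$ is the required embedding, and $\bar\iota\bar E$ is the conditional expectation. Since there are morphisms in both directions, Lemma 1 gives
$$h_\varphi(\mathcal B,\zeta)=h_\varphi(\mathcal A^\omega,\varphi^\omega).\tag{4}$$

## 4. The entropy of the Abel means

We show that
$$h_\varphi(\mathcal A,\psi_a)<\infty\qquad\text{and}\qquad\lim_{a\uparrow1}h_\varphi(\mathcal A,\psi_a)=h(\varphi).\tag{5}$$

Let $D_m$ be the density of $\varphi^{*m}$, and put $p_m=(1-a)a^m$. Then $D=\sum_m p_mD_m$ is the density of $\psi_a$. Put $H_m=H(\varphi^{*m})$ and $L_m=-\mathrm{Tr}(D_m\log D)$. We have
$$H_m\le L_m\le H_m-\log p_m.\tag{6}$$
The first inequality is Klein's. The second follows by pairing $\log(D+\varepsilon)\ge\log(p_mD_m+\varepsilon)$ with $D_m$ and letting $\varepsilon\downarrow0$. In particular, $L_m$ is finite and grows at most linearly in $m$.

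Choose an orthonormal basis with $De_i=d_ie_i$, where $0<d_i\le1$. The GNS space of $\psi_a$ is the space of Hilbert–Schmidt operators, with $\xi=D^{1/2}$. The modular operator multiplies the matrix unit $e_{ij}$ by $d_i/d_j$. Hence
$$h_\varphi(\mathcal A,\psi_a)=\sum_{i,j}w_{ij}(\log d_j-\log d_i),\qquad w_{ij}=d_j\sum_k|\langle y_ke_j,e_i\rangle|^2.$$
By $\sum_k y_k^*y_k=1$ and by (1), the marginals of $(w_{ij})$ are
$$\sum_iw_{ij}=d_j=\sum_mp_m\langle D_me_j,e_j\rangle,\qquad \sum_jw_{ij}=\sum_mp_m\langle D_{m+1}e_i,e_i\rangle.$$
Consequently
$$h_\varphi(\mathcal A,\psi_a)=\sum_mp_mL_{m+1}-\sum_mp_mL_m=\frac{1-a}{a}\Big(\sum_mp_mL_m-L_0\Big),$$
and all the sums converge absolutely.

By (6) and $H_0=0$, both $L_0$ and $\sum_m p_m(L_m-H_m)$ lie between $0$ and
$$-\sum_m p_m\log p_m=\log\frac1{1-a}+\frac a{1-a}\log\frac1a.$$
This bound, multiplied by $\frac{1-a}a$, tends to $0$ as $a\uparrow1$. Therefore
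$$h_\varphi(\mathcal A,\psi_a)=\sum_{m\ge1}(1-a)^2ma^{m-1}\,\frac{H_m}{m}+o(1).$$
The weights $(1-a)^2ma^{m-1}$ sum to $1$, and each tends to $0$. Since $H_m/m\to h(\varphi)$, this proves (5).

## 5. Proof of (i)

To apply $E$ to near-maximizers of the $q_{\varphi_n}$, we need them to be uniformly bounded.

**Lemma 2.** *The supremum defining $r_{\psi_a}(k,t)$ may be restricted to $\|x\|\le c:=(2t)^{-1/2}$.*

*Proof.* Write $\psi=\psi_a$ and $y=y_k$. By (1), $\psi(y^*Ty)\le a^{-1}\psi(T)\le2\psi(T)$ for $T\ge0$.

Given $x\in\mathcal A$ with polar decomposition $x=u|x|$, put
$$x'=u\min(|x|,c),\qquad f=(|x|-c)_+,\qquad g=ufu^*.$$
Then $x-x'=uf$. The scalar inequality $s^2-\min(s,c)^2\ge2c(s-c)_+$ for $s\ge0$ gives
$$x^*x-x'^*x'\ge2cf,\qquad xx^*-x'x'^*\ge2cg.$$
By Cauchy–Schwarz and the arithmetic–geometric mean inequality,
$$|\psi(y^*uf)|\le\sqrt{\psi(y^*gy)\,\psi(f)}\le\sqrt{2\,\psi(g)\,\psi(f)}\le c\,\big(t\psi(f)+\psi(g)\big).$$
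Hence $q_\psi(x)-q_\psi(x')\le2|\psi(y^*uf)|-2c\big(t\psi(f)+\psi(g)\big)\le0$. ∎

Fix $k$ and $t$. Choose $x_n\in\mathcal A$ with $\|x_n\|\le c$ and $q_{\varphi_n}(x_n)\ge r_{\varphi_n}(k,t)-1/n$. Then $x=(x_n)$ lies in $\mathcal C$. Lemma 1(a), applied to $E$ and to $\Pi$, gives
$$\lim_\omega r_{\varphi_n}(k,t)=q_\Psi(x)\le r_\zeta(k,t)\le r_{\psi_a}(k,t)\qquad\text{for every }a.\tag{7}$$

For $a<a'$, the resolvent identity for $R_a=(1-a)(\mathrm{id}-aP)^{-1}$ reads
$$R_{a'}=R_a\circ\big(\theta\,\mathrm{id}+(1-\theta)R_{a'}\big),\qquad \theta=\frac{a(1-a')}{a'(1-a)}\in(0,1).$$
The map in parentheses is thus a morphism $(\mathcal A,\psi_{a'})\to(\mathcal A,\psi_a)$. So $r_{\psi_a}$ is nonincreasing in $a$, and by (7) its pointwise limit is $r_\zeta$.

Since $h_\varphi(\mathcal A,\psi_{1/2})<\infty$, dominated convergence in (2) gives
$$h_\varphi(\mathcal A,\psi_a)\downarrow h_\varphi(\mathcal B,\zeta)\qquad(a\uparrow1).$$
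Together with (4) and (5), this proves (i).

## 6. Proof of (ii) and (iii)

First observe that
$$\text{every morphism }F:(\mathcal B,\zeta)\to(\mathcal B,\zeta)\text{ is the identity.}\tag{8}$$
Indeed, $\Pi$ is injective, and for $b\in\mathcal B$ and $x,z\in M$,
$$\langle\Pi(F(b))\hat x,\hat z\rangle=\zeta(z^*F(b)x)=\zeta(z^*bx)=\langle\Pi(b)\hat x,\hat z\rangle.$$

Now let $M\subset\mathcal B_0\subset\mathcal B$ and $\zeta_0=\zeta|_{\mathcal B_0}$, and suppose the two entropies agree. They are finite by (i), and $r_{\zeta_0}\le r_\zeta$. Formula (2) and continuity force $r_{\zeta_0}(k,t)=r_\zeta(k,t)$ for all $k$ and $t$.

A maximizing sequence in $\mathcal B_0$ is therefore also maximizing in $\mathcal B$. Let $\Delta_0$ be the modular operator of $\zeta_0$, acting on $\overline{\mathcal B_0\xi}\subset L^2(\mathcal B,\zeta)$. Lemma 1(b) gives
$$(\Delta_0+t)^{-1}y_k\xi=(\Delta+t)^{-1}y_k\xi\qquad(t>0).$$
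A finite complex measure on $(0,\infty)$ is determined by its Stieltjes transform. Pairing with an arbitrary vector, we conclude that $\Delta_0^{is}y_k\xi=\Delta^{is}y_k\xi$ for all $s\in\mathbb R$. Since $\xi$ is separating,
$$\sigma^\zeta_s(y_k)=\sigma_s^{\zeta_0}(y_k)\in\mathcal B_0.$$

These elements generate a $\sigma^\zeta$-invariant von Neumann algebra $N$ with $M\subset N\subset\mathcal B_0$. The $\zeta$-preserving conditional expectation onto $N$ is a morphism, so it is the identity by (8). Hence $\mathcal B_0=\mathcal B$. The converse is trivial, and (ii) is proved.

Finally, $h_\varphi(M,\tau)=0$, because the modular operator of a trace is $1$. So (iii) follows from (i) and from (ii) with $\mathcal B_0=M$. This completes the proof of Theorem A. ∎

**Remark.** The Das–Peterson bound is now a corollary. Stationarity of a W\*-extension $(C,\psi)$ means that $exe$ is fixed by $P$ for every $x\in C$. Then $x\mapsto\Pi^{-1}(exe)$ is a morphism into $(\mathcal B,\zeta)$, so $h_\varphi(C,\psi)\le h(\varphi)$.

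## Appendix. The other two theorems of [Z1]

The introduction of [Z1] states two further theorems, independent of Theorem A. They also have short proofs. As in [Z1], we use two external results.

- **Connes** [Co]. An amenable (that is, injective) tracial von Neumann algebra with separable predual is hyperfinite. Its type II part, if nonzero, is $Z\bar\otimes L(S_\infty)$ with $Z$ abelian.
- **Frisch–Hartman–Tamuz–Vahidi Ferdowsi** [FHTV]. The group $S_\infty$ of finitary permutations has a probability measure $\nu$, whose support generates it as a semigroup, and a nonconstant bounded function $f$ with $f(g)=\sum_h\nu(h)f(gh)$.

**Theorem B.** *$M$ is amenable if and only if, for some $\mu\in\mathrm{Prob}(\mathcal U(M))$, the map $P_\mu=\int\mathrm{Ad}(Ju^*J)\,d\mu(u)$ has fixed-point space $M$. One can take $\mu$ atomic, with a dense set of atoms.*

*Proof.* If the fixed-point space is $M$, then a pointwise ultralimit of the Abel means of the normal map $P_\mu$ is a ucp projection $\mathcal A\to M$, as in §3. So $M$ is amenable.

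Conversely, let $Q_1\subset Q_2\subset\cdots$ be unital finite-dimensional \*-subalgebras generating $M$. We mix Haar measures, as one does for locally finite groups. Let $F_0=\mathrm{id}$, and let $F_n$ be the Haar average of $\mathrm{Ad}(Ju^*J)$ over $\mathcal U(Q_n)$.

By Carathéodory's theorem, $F_n=P_{\mu_n}$ for a finitely supported $\mu_n$ on $\mathcal U(Q_n)$. Convolving $\mu_n$ with another probability measure on $\mathcal U(Q_n)$ does not change $F_n$. So we may instead take $\mu_n$ atomic with atoms dense in $\mathcal U(Q_n)$. By Kaplansky's theorem, the atoms of $\mu=\sum_{n\ge1}2^{-n}\mu_n$ are strongly dense in $\mathcal U(M)$.

Since $F_mF_n=F_{\max(m,n)}$, we have
$$(F_m-F_{m+1})P_\mu=(1-2^{-m})(F_m-F_{m+1})\qquad(m\ge0).$$
Thus $P_\mu(T)=T$ forces $T=F_1(T)=F_2(T)=\cdots$. Then $T$ commutes with every $JQ_nJ$, so $T\in M$. ∎

**Theorem C.** *$M$ is of type I if and only if $\mathcal B=M$ for every normal regular strongly generating hyperstate.*

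*Proof.* We use a standard observation. Suppose a unital map $\Theta(b)=\sum_k v_k^*bv_k$ preserves a faithful state, and $\Theta(b)=b$. Then
$$\sum_k[b,v_k]^*[b,v_k]=\Theta(b^*b)-b^*b$$
has state zero, so $b$ commutes with every $v_k$.

Apply this to the trace-preserving map $P|_{M'}$. Its fixed points lie in $Z(M)$, so applying $\Pi$ shows that $M'\cap\mathcal B=Z(M)$, as in [DP]. Next apply it to $\Theta(b)=\sum_k y_k^*by_k$ on $(\mathcal B,\zeta)$. The fixed points of $\Theta$ lie in $M'\cap\mathcal B=Z(M)$.

For a unitary $u\in Z(M)$, the normal functional $\zeta\circ\mathrm{Ad}\,u-\zeta$ is $\Theta$-invariant and vanishes on $Z(M)$. Every ultraweak cluster point of the Cesàro means of $(\Theta^m(b))_m$ is fixed by $\Theta$, so this functional is zero. By (8), $\mathrm{Ad}\,u=\mathrm{id}$. Thus $Z(M)$ is central in $\mathcal B$.

If $M$ is of type I, there are central projections $z_n$ with sum $1$ such that $z_nM=M_n(\mathbb C)\otimes z_nZ(M)$. The algebra $z_n\mathcal B$ is generated by this $M_n(\mathbb C)$ and its relative commutant. That relative commutant commutes with all of $M$, so it lies in $Z(M)$. Hence $\mathcal B=M$.

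For the converse we follow [Z1]. If all the boundaries are trivial, then $M$ is amenable by Theorem B. If $M$ is not of type I, write $M=M_1\oplus(Z\bar\otimes L(S_\infty))$ with $Z\ne0$, and take $\nu$ and $f$ as above. Let $(u_j)_{j\ge1}$ be dense in the unitary group of $M_1\oplus(Z\otimes1)$. Take as the $y_k$ the elements
$$2^{-(j+1)/2}u_j\quad(j\ge1),\qquad (\nu(h)/2)^{1/2}\,\big(1\oplus(1\otimes\lambda_h)\big)\quad(h\in S_\infty).$$
They define a normal regular strongly generating hyperstate. With $f$ acting by multiplication on $\ell^2(S_\infty)$, the operator $0\oplus(1\otimes f)$ is fixed by $P$ and does not lie in $M$. This is a contradiction. ∎
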